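# Parameterized Intractability of Directed Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *directed treewidth* of a digraph measures how many vertices are needed at a time to split it recursively along strong components. In the Directed Treewidth problem we are given a digraph $D$ and an integer $k$, and we ask whether $D$ has directed treewidth at most $k$. The undirected version is fixed-parameter tractable (FPT), and the directed version has an FPT approximation of asymptotic ratio 3. We show that the exact problem is W[2]-hard parameterized by $k$, and that it has no $f(k)n^{o(k)}$ time algorithm unless the Exponential Time Hypothesis fails. This holds even if the underlying undirected graph has pathwidth $O(k)$. We also rule out FPT approximation with a ratio that tends computably to 1. Finally, we show that having directed treewidth at most 34 cannot be expressed in counting monadic second-order logic.

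## 1 Introduction

An *arboreal decomposition* of a digraph $D$ distributes the vertices of $D$ over a rooted tree. Each tree edge carries a *guard*, a vertex set that meets every walk that leaves the part below the edge and returns to it. The width is determined by the largest number of vertices appearing at a node or in its incident guards. The least possible width is the *directed treewidth* $\mathrm{dtw}(D)$. The Directed Treewidth problem asks, given $D$ and $k$, whether $\mathrm{dtw}(D)\le k$.

Johnson, Robertson, Seymour and Thomas [14] introduced this parameter in 2001. It is the subject of the directed grid theorem [15] and lies at the centre of the structure theory of digraphs. On symmetric digraphs it equals treewidth [14], so computing it is NP-hard [2]. For treewidth, this hardness is offset by Bodlaender's linear-time FPT algorithm [4].

For digraphs, the known general algorithms are approximations. The algorithm of [14] runs in time $n^{O(k)}$ and either certifies $\mathrm{dtw}(D)>k$ or returns a decomposition of width $3k+O(1)$. Campos, Lopes, Maia and Sau [8] obtained the same guarantee in time $2^{O(k\log k)}n^{O(1)}$. Wiederrecht [19] characterized the digraphs of directed treewidth one, and Adler [1] showed that the exact duality between width and havens fails in digraphs. The FPT question has also been raised for other directed width measures [13, 17].

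To our knowledge, it has remained open whether Bodlaender's theorem extends to directed treewidth, and no parameterized lower bound was known. We answer the question in the negative, and give a quantitative bound under the Exponential Time Hypothesis (ETH).

**Theorem 1.** *Directed Treewidth is W[2]-hard parameterized by $k$. Under the ETH, it cannot be solved in time $f(k)n^{o(k)}$ for any computable $f$. Both statements hold for digraphs whose underlying undirected graph has pathwidth $O(k)$ and maximum degree $O(k^2)$.*

Exact treewidth algorithms typically find an approximate decomposition first and then run dynamic programming over it [4, 6]. By Theorem 1, the second step has no directed counterpart unless FPT = W[2], even if an undirected path decomposition is supplied. One may still hope for a small additive error. Our second result excludes this too.

**Theorem 2.** *Let $h$ be a computable, nondecreasing, unbounded function on the positive integers. It is W[2]-hard, parameterized by $k$, to distinguish $\mathrm{dtw}(D)\le k$ from $\mathrm{dtw}(D)>k+k/h(k)$.*

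The construction also has an unconditional consequence. For every $k$, the graphs of treewidth at most $k$ are described by finitely many excluded minors. They are therefore definable in counting monadic second-order logic ($\mathrm{CMSO}_2$). The directed analogue is false.

**Theorem 3.** *No $\mathrm{CMSO}_2$ sentence defines the digraphs of directed treewidth at most 34.*

**Other Definitions of Directed Treewidth.** Several inequivalent definitions are in use; see [16] for a comparison. Some allow empty bags, some let a guard meet the set it guards, some only guard against closed walks, and some require each guarded set to be one strong component. We prove our upper bounds for the most restrictive combination of these choices and our lower bounds for the most permissive one. All three theorems therefore hold for every combination.

### Our Methods

**Separators with two jobs.** We build on the idea with which Lokshtanov, Ramanujan, Saurabh and Zehavi [18] proved that Directed Odd Cycle Transversal is W[1]-hard. A separator that only has to disconnect two terminals can be pushed towards one of them at no loss. They observed that a separator with a second job, in their case controlling the odd cycles it leaves behind, can have many incomparable positions. Their *clock* turns this into a selection device. It has a red and a blue hand, cut at positions $i$ and $j$ with $i+j\le n+1$. A reversed clock gives $i+j\ge n+1$, and the two together form a *double clock* that stores an element of $[n]$.

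Their gadgets depend on cycle parity, which directed treewidth does not see, so we need a different second job. A guard can destroy the closed walks through two vertices $\alpha$ and $\omega$ in two ways: it can cut all walks from $\alpha$ to $\omega$, or all walks from $\omega$ to $\alpha$. To change from one way to the other, a single node of the decomposition has to do both.

**Notches and the escapement.** Our hands are long chains between $\alpha$ and $\omega$. They contain *notches*, places that are cheap to cut, but only in the direction from $\omega$ to $\alpha$. One further chain, the *escapement*, alternates between two kinds of stretches. The first kind is so expensive that some hands must be cut in notches to pay for it. The second kind can only be cut in the direction from $\alpha$ to $\omega$, which forces every hand out of its notch.

The guarded sets along a branch of a decomposition are nested, so a hand never returns to a notch. Each notch thus pays only once, and pushing a separator forward can lose something. This mechanism is the main new ingredient.

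**Clocks.** With consumable notches we can rebuild the double clock. Payments at the start force $i+j\ge n+1$ on average over the clocks, and payments at the end force $i+j\le n+1$. In between, all hands advance in step and keep their offsets. We then test whether the red offsets form a dominating set.

Testing offsets against a fixed timeline goes back to Bodlaender and Fellows [5], who control the drift of the offsets by repeating the tests. Our intermediate problem is a relative of their scheduling problem and of Shuffle Product [3, 7]. Our proofs do not rely on these results.

## 2 Preliminaries

We write $[t]$ for $\{1,\dots,t\}$.

**Parameterized Complexity.** We follow the terminology of [11]. In an undirected graph, a vertex *dominates* itself and its neighbours. Dominating Set asks whether at most $q$ vertices dominate all vertices of a given graph.

**Proposition 1** ([9, 12]). *Dominating Set is W[2]-hard parameterized by $q$. Under the ETH, it has no $f(q)n^{o(q)}$ time algorithm for any computable $f$.*

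**Digraphs.** All walks are directed. A *digon* is a pair of opposite arcs. We identify a strong component with its vertex set.

**Decompositions.** A *decomposition* of a digraph $D$ is a triple $(T,\beta,\gamma)$, where $T$ is a rooted tree. The *bags* $\beta(t)$, for $t\in V(T)$, are pairwise disjoint sets with union $V(D)$. The *guards* $\gamma(e)$, for $e\in E(T)$, are subsets of $V(D)$. Let $\Gamma(t)$ be the union of $\beta(t)$ and the guards of all edges incident with $t$. The *width* is $\max_t|\Gamma(t)|-1$.

For an edge $e$, let $B_e$ be the union of the bags below $e$. We call the decomposition

- *strict* if all bags are nonempty and each $B_e$ is a strong component of $D-\gamma(e)$;
- *arboreal* if all bags are nonempty and, for each $e$, we have $B_e\cap\gamma(e)=\emptyset$ and every walk of $D-\gamma(e)$ with both ends in $B_e$ stays in $B_e$;
- *loose* if, for each $e$, no closed walk of $D-\gamma(e)$ meets both $B_e$ and $V(D)\setminus B_e$.

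Let $\mathrm{dtw}^+(D)$, $\mathrm{dtw}(D)$ and $\mathrm{dtw}^-(D)$ be the respective minimum widths. The middle one is the definition of [14]. Strict decompositions are arboreal and arboreal ones are loose, which gives the following.

**Observation 1.** $\mathrm{dtw}^-(D)\le\mathrm{dtw}(D)\le\mathrm{dtw}^+(D)$.

## 3 W[2]-Hardness

This section proves Theorem 1. We pass through an intermediate problem.

A *hand* is a nonempty word over $\{1,2\}$. Its positions are called *notches*, and the letter at a notch is its *depth*. Notches of depth 2 are *deep*, and the others are *shallow*.

> **Notch Scheduling**
>
> *Input:* Hands $H_1,\dots,H_r$ and a nonempty sequence of *demands* $d_1,\dots,d_m\in[2r]$.
>
> *Question:* Is there a *schedule*, that is, a sequence of sets of notches $A_1,\dots,A_m$ with the following properties?
>
> (S1) Each $A_s$ has at most one notch from each hand, and has total depth at least $d_s$.
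>
> (S2) If $s<s'$ and both $A_s$ and $A_{s'}$ contain a notch of the same hand, then the one in $A_s$ comes strictly earlier in that hand.

We first reduce Dominating Set to Notch Scheduling using double clocks. We then introduce heavy vertices and chains, which translate between decompositions and moving separators. Finally, we build the hands and the escapement from chains and verify the reduction.

### 3.1 The Double Clocks

Let $(G,q)$ be an instance of Dominating Set with $V(G)=[n]$ and $1\le q\le n$. Put $M=n^2+n$.

**Structure.** There are $q$ clocks, each with a red and a blue hand, so $r=2q$. Every hand has $M+n-1$ deep notches, numbered in order from 1. Blue hands have no other notches. For all $u,x\in[n]$ such that $x$ dominates $u$, every red hand has one shallow notch between its deep notches $un+x-1$ and $un+x$.

Distinct pairs $(u,x)$ specify distinct gaps. All shallow notches lie after deep notch $n$ and before deep notch $M$.

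The demands come in three groups, in this order.

1. There are $q(n-1)$ *opening* demands of value 2.
2. There are $M$ *ticks* of value $2r$. For each $u\in[n]$, a *test* of value 1 is inserted between ticks $un$ and $un+1$.
3. There are $q(n-1)$ *closing* demands of value 2.

**Properties.** Consider a schedule. By (S1), each tick uses a deep notch of every hand. If tick $s$ uses deep notch $s+x-1$ of a hand $H$, we say that $H$ shows the *time* $\tau_H(s)=x$. By (S2), the $M$ ticks use strictly increasing numbers from $[M+n-1]$. Hence
$$1\le\tau_H(1)\le\tau_H(2)\le\dots\le\tau_H(M)\le n. \tag{1}$$

**Lemma 1.** *In every schedule, each hand shows the same time at all ticks.*

*Proof.* In a hand $H$, the opening demands can only use notches before deep notch $\tau_H(1)\le n$. There are $\tau_H(1)-1$ of these. Each demand needs a notch, and no notch is used twice. So $\sum_H(\tau_H(1)-1)\ge q(n-1)$, that is,
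$$\sum_H\tau_H(1)\ge q(n+1).$$
The closing demands can only use notches after deep notch $M+\tau_H(M)-1\ge M$. There are $n-\tau_H(M)$ of these. So $\sum_H(n-\tau_H(M))\ge q(n-1)$, that is,
$$\sum_H\tau_H(M)\le q(n+1).$$
By (1), these two bounds force $\tau_H(1)=\tau_H(M)$ for every $H$. ∎

**Lemma 2.** *There is a schedule if and only if $G$ has a dominating set of size at most $q$.*

*Proof.* Take a schedule, and let $x_H$ be the constant time shown by $H$. For $u\in[n]$, the test for $u$ uses a notch of some hand $H$. By (S2), this notch lies strictly between the deep notches $un+x_H-1$ and $un+x_H$. It is therefore shallow, the hand $H$ is red, and $x_H$ dominates $u$. So the times of the $q$ red hands form a dominating set.

Conversely, let $x_1,\dots,x_q$ dominate $G$, with repetitions allowed. In clock $i$, give the red hand time $x_i$ and the blue hand time $n+1-x_i$. A hand with time $x$ contributes its deep notch $s+x-1$ to tick $s$.

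Clock $i$ then has $(x_i-1)+(n-x_i)=n-1$ deep notches before those used by the ticks, and $n-1$ after them. Assign these to the opening and closing demands, one per demand, respecting the order within each hand. For the test for $u$, choose $i$ such that $x_i$ dominates $u$. Use the shallow notch that follows deep notch $un+x_i-1$ in the $i$th red hand. Both (S1) and (S2) hold. ∎

### 3.2 Annotations

As in [18], we make a vertex too expensive to delete by replacing it with many copies.

Let $D_0$ be a loopless digraph whose vertices are labelled *heavy* or *light*, and let $W$ be a positive integer. The *$W$-expansion* $D$ of $D_0$ replaces each heavy vertex by an independent set of $4W$ *copies*. A light vertex is its own only copy. For each arc $(u,v)$ of $D_0$, there is an arc from every copy of $u$ to every copy of $v$.

Let $(T,\beta,\gamma)$ be a loose decomposition of $D$ of width at most $2W-2$. Then every set $\Gamma(t)$, and hence every guard, has fewer than $2W$ vertices.

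For a heavy vertex $c$, weight each node of $T$ by the number of copies of $c$ in its bag. Fix a centroid for these weights and call it $\mathrm{home}(c)$. Each component of $T-\mathrm{home}(c)$ then holds at most $2W$ copies of $c$. The *sides* of an edge $e$ are the two components of $T-e$.

**Lemma 3.** *In this setting, the following hold.*

1. *If the homes of heavy vertices $c$ and $c'$ are on different sides of $e$, then every closed walk of $D_0$ through $c$ and $c'$ contains a light vertex of $\gamma(e)$.*
2. *If a light vertex $v$ is joined to a heavy vertex $c$ by a digon, then $v\in\Gamma(\mathrm{home}(c))$.*

*Proof.* Let $e$ be any edge and $c$ any heavy vertex. The side of $e$ that avoids $\mathrm{home}(c)$ lies within one component of $T-\mathrm{home}(c)$. So the side containing $\mathrm{home}(c)$ holds at least $2W$ copies of $c$. One of these, say $c^e$, is not in $\gamma(e)$.

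For the first statement, suppose a closed walk through $c$ and $c'$ avoids the light vertices of $\gamma(e)$. Replace every heavy vertex $b$ on it by $b^e$. This gives a closed walk of $D-\gamma(e)$ that meets both $B_e$ and its complement, a contradiction.

For the second, let $t=\mathrm{home}(c)$ and suppose $v\notin\Gamma(t)$. Let $e$ be the edge at $t$ that leads towards the bag of $v$. The digon on $v$ and $c^e$ avoids $\gamma(e)$ and meets both $B_e$ and its complement, again a contradiction. ∎

### 3.3 The Chain Gadget

**Structure.** A *chain* of length $\ell\ge2$ has distinct heavy vertices $c_0,\dots,c_\ell$ and sets $L_1,\dots,L_\ell$ of light vertices, called *links*. Each vertex of $L_j$ is joined by digons to $c_{j-1}$ and $c_j$. Every link has one of three types:

- a *plain* link adds no further arc;
- a *forward* link $L_j$ adds the arc $(c_{j-1},c_j)$;
- a *backward* link $L_j$ adds the arc $(c_j,c_{j-1})$.

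Links may overlap. We require the following.

- (C1) The links containing any given vertex have consecutive indices.
- (C2) Every link has a vertex that lies in no earlier link.
- (C3) The first and last links are plain.

An *assembly* $D_0$ is obtained from disjoint chains by identifying all their first heavy vertices into a vertex $\alpha$, and all their last heavy vertices into a vertex $\omega$.

A *position* $p$ selects one link index $p_C$ in each chain $C$. We compare positions coordinatewise. The smallest position is *initial* and the largest is *final*. Let $Z(p)$ be the union of the selected links. The position is *safe* unless it selects both a forward and a backward link.

A *sweep* is a sequence $p_0,\dots,p_\mu$ of safe positions, from the initial to the final one, in which each step increases one coordinate by 1. Its *cost* is $\max_{i\in[\mu]}|Z(p_{i-1})\cup Z(p_i)|$.

**Properties.** Let $D$ be the $W$-expansion of an assembly $D_0$. We first turn sweeps into decompositions.

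**Lemma 4.** *If $D_0$ has a sweep of cost at most $k$, then $\mathrm{dtw}^+(D)\le k$.*

*Proof.* For a position $p$, let $S(p)$ contain, for each chain $C$,

- the copies of the heavy vertices $c_j$ with $j\ge p_C$, and
- the light vertices all of whose links have index greater than $p_C$.

Let $E(p)=V(D)\setminus(S(p)\cup Z(p))$.

By (C1), a light vertex of $S(p)$ has all its neighbours in $S(p)$, and likewise for $E(p)$. So all arcs between $E(p)$ and $S(p)$ come from selected forward or backward links. If $p$ is safe, these arcs all have the same direction. Therefore
$$\text{no closed walk of } D-Z(p) \text{ meets both } S(p) \text{ and } E(p). \tag{2}$$

Suppose also that $p$ is not final. By (C2), for each $j>p_C$, the link $L_j$ has a vertex in $S(p)$. This vertex is joined by digons to all copies of $c_{j-1}$ and $c_j$. This applies to the last link of at least one chain, which connects the copies of $\omega$ to one another. All copies of heavy vertices in $S(p)$ are thus connected by digons within $S(p)$, and each light vertex of $S(p)$ is joined to one of them by a digon. Together with (2), this shows that $S(p)$ is a strong component of $D-Z(p)$.

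Now let $p_0,\dots,p_\mu$ be the sweep, and write $Z_i=Z(p_i)$ and $S_i=S(p_i)$. Put $Y_0=Z_0$, and $Y_i=Z_{i-1}\cup Z_i$ for $i\in[\mu]$. Let $J_0$ be the set of copies of $\alpha$. If step $i$ moves from link $j$ to link $j+1$ of a chain, let $J_i$ be the set of copies of its heavy vertex $c_j$. Then the sets $S_i$ are decreasing, $S_\mu$ is the set of copies of $\omega$, and
$$V(D)\setminus S_0=Z_0\cup J_0,\qquad S_{i-1}\setminus S_i=(Z_i\setminus Z_{i-1})\cup J_i .$$

Take a path $t_0,\dots,t_\mu$ rooted at $t_0$. Set $\beta(t_0)=Z_0$ and, for $i\in[\mu]$,
$$\beta(t_i)=Z_i\setminus Z_{i-1},\qquad \gamma(t_{i-1}t_i)=Z_{i-1}.$$
For each $0\le i\le\mu$ and $w\in J_i$, attach to $t_i$ a leaf with bag $\{w\}$, using the guard $Y_i$. Do the same at $t_\mu$ for each $w\in S_\mu$. The bags partition $V(D)$, and they are nonempty by (C2).

The union of the bags below $t_{i-1}t_i$ is $S_{i-1}$, which is a strong component of $D-Z_{i-1}$. It remains to check the leaves.

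- If $w$ is a copy of $\alpha$ or $\omega$, then by (C3) its guard contains all its neighbours.
- If $w\in J_i$ with $i\ge1$, then $w\in S_{i-1}\cap E(p_i)$. By (2), a closed walk through $w$ in $D-Y_i$ stays in $S_{i-1}$ and avoids $S_i$. It is therefore confined to the independent set $J_i$.

In both cases $\{w\}$ is a strong component once its guard is deleted. So the decomposition is strict. Finally, $\Gamma(t_i)=Y_i$ has at most $k$ vertices, and at a leaf $\Gamma$ has at most $k+1$. ∎

In the other direction, a decomposition yields a sequence of positions that may jump but never moves back.

**Lemma 5.** *Suppose $\mathrm{dtw}^-(D)\le2W-2$. Then there are positions $p_0\le p_1\le\dots\le p_{\lambda+1}$, with $p_0$ initial and $p_{\lambda+1}$ final, and sets $X_1,\dots,X_\lambda$ of light vertices, such that the following hold.*

1. *For $0\le i\le\lambda$, we have $|Z(p_i)\cup Z(p_{i+1})|<2W$.*
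2. *For $i\in[\lambda]$, we have $Z(p_i)\subseteq X_i$ and $|X_i|<2W$, and no closed walk of $D_0-X_i$ contains both $\alpha$ and $\omega$.*

*Proof.* Take a loose decomposition of width at most $2W-2$, and fix homes as in Section 3.2. Let $t_0,\dots,t_\lambda$ be the path in the tree from $\mathrm{home}(\alpha)$ to $\mathrm{home}(\omega)$. For $i\in[\lambda]$, let $e_i=t_{i-1}t_i$, and let $X_i$ be the set of light vertices in $\gamma(e_i)$.

Call a heavy vertex *late at $i$* if its home is on the same side of $e_i$ as $t_\lambda$. For each chain $C$, let $(p_i)_C$ be the least $j$ such that $c_j$ is late at $i$. Since $\omega$ is late and $\alpha$ is not, this is a link index. The set of late vertices shrinks as $i$ grows, so the positions are nondecreasing. Let $p_0$ and $p_{\lambda+1}$ be the initial and final positions.

Let $i\in[\lambda]$ and $j=(p_i)_C$. The homes of $c_{j-1}$ and $c_j$ are on different sides of $e_i$. For $v\in L_j$, apply Lemma 3(1) to the closed walk $c_{j-1},v,c_j,v,c_{j-1}$. It gives $v\in X_i$, so $Z(p_i)\subseteq X_i$. Applying Lemma 3(1) to $\alpha$ and $\omega$ completes the second statement.

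By Lemma 3(2), $Z(p_0)\subseteq\Gamma(t_0)$ and $Z(p_{\lambda+1})\subseteq\Gamma(t_\lambda)$. Hence $Z(p_i)\cup Z(p_{i+1})\subseteq\Gamma(t_i)$ for all $0\le i\le\lambda$. This proves the first statement. ∎

### 3.4 Reduction

Let $\mathcal I=(H_1,\dots,H_r;\,d_1,\dots,d_m)$ be an instance of Notch Scheduling, and let $g\ge3$ be an integer. Set
$$W=(3r+3)g,\qquad k=W+(3r+2)g+1=2W-g+1 .$$
We build an assembly $D_0$ of $r+1$ chains.

**The Hands.** A hand with $a$ notches becomes a chain with $2a+1$ pairwise disjoint links. The odd links are plain and have $3g$ vertices each. Link $2j$ represents the $j$th notch. It is a forward link with $(3-\delta)g$ vertices, where $\delta$ is the depth of that notch. We use the words "hand" and "notch" for these chains and links as well.

**The Escapement.** The last chain has length $\ell=3W(4m+1)$. Its link indices are divided into $4m+1$ *blocks* of $3W$ consecutive indices. For $s=1,\dots,m$ in turn, there are four blocks:
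$$\text{a rest block},\quad\text{demand block } s,\quad\text{a rest block},\quad\text{reset block } s .$$
One more rest block comes at the end. Each block has its own set of light vertices, called its *ballast*.

| Block | Ballast size | Type of its links |
|---|---|---|
| rest block | $0$ | plain |
| demand block $s$ | $(d_s+2)g$ | plain |
| reset block $s$ | $2g$ | backward |

There are further light vertices $v_1,\dots,v_{\ell+W-1}$. Link $j$ consists of $v_j,\dots,v_{j+W-1}$ and the ballast of its block. This has an immediate consequence.

**Observation 2.** *If the indices of two escapement links differ by at least $W$, then their union has at least $2W$ vertices.*

All $r+1$ chains satisfy (C1)–(C3). We define $D(\mathcal I,g)$ to be the $W$-expansion of $D_0$.

### 3.5 Correctness

Write $D=D(\mathcal I,g)$. We begin with its size and undirected structure.

**Lemma 6.** *The digraph $D$ can be built in time polynomial in $|\mathcal I|$ and $g$. Its underlying undirected graph has pathwidth $O(k)$ and maximum degree $O(k^2)$.*

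*Proof.* The time bound is clear from the construction. Note that $W\le k$. Since $d_s\le2r$, every link has at most $2W$ vertices.

Go through the chains one after another, and through the links of each chain in order. For the link $L_j$, form a bag from $L_j$ and all copies of $\alpha$, $\omega$, $c_{j-1}$ and $c_j$. By (C1), this is a path decomposition. Its bags have at most $18W$ vertices.

A light vertex lies in at most $3W$ links, so it has at most $4W(3W+1)$ neighbours. A copy of $\alpha$ or $\omega$ has $W+3rg\le2W$ neighbours. A copy of any other heavy vertex has at most $12W$. ∎

**Lemma 7.** *If $\mathcal I$ has a schedule, then $\mathrm{dtw}^+(D)\le k$.*

*Proof.* Let $A_1,\dots,A_m$ be a schedule. By Lemma 4, it suffices to give a sweep of cost at most $k$. The sweep runs in rounds $s=1,\dots,m$. At the start of round $s$, all hands are at plain links, and the escapement is at the first link of the rest block preceding demand block $s$. The round has four stages.

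1. For each notch in $A_s$, advance its hand until it reaches that notch.
2. Advance the escapement through demand block $s$ to the first link of the next rest block.
3. Advance each hand moved in Stage 1 by one link.
4. Advance the escapement through reset block $s$ to the first link of the next rest block.

Stage 1 is possible by (S2), because each hand waits at its first link or directly after the last notch it used. After round $m$, advance all chains to their last links.

A backward link is selected only in Stage 4, when all hands are at plain links. So every position is safe.

It remains to bound the cost of each step.

- A hand moves only while the escapement is in a rest block. Two consecutive links of a hand have at most $5g$ vertices together. Such a step costs at most $W+3(r-1)g+5g=k-1$.
- In Stage 2, the hands contribute at most $(3r-d_s)g$ by (S1). A step costs at most $(W+1)+(d_s+2)g+(3r-d_s)g=k$.
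- Every other step of the escapement costs at most $(W+1)+2g+3rg=k$. ∎

We prove the converse with a margin, which we will need for Theorem 2.

**Lemma 8.** *If $\mathrm{dtw}^-(D)\le k+g-3$, then $\mathcal I$ has a schedule.*

*Proof.* Since $k+g-3=2W-2$, Lemma 5 provides positions $p_0,\dots,p_{\lambda+1}$ and sets $X_1,\dots,X_\lambda$.

By Lemma 5(1) and Observation 2, the escapement advances by fewer than $W$ links between consecutive positions. It starts at link 1 and ends at link $\ell$. The middle third of a block consists of $W$ consecutive indices and contains neither 1 nor $\ell$. So for every block, some $p_i$ with $i\in[\lambda]$ selects a link in its middle third.

Choose such an index $a_s$ for demand block $s$, and $b_s$ for reset block $s$. As the positions are nondecreasing,
$$a_1<b_1<a_2<b_2<\dots<a_m<b_m .$$
Let $A_s$ be the set of notches selected by $p_{a_s}$. We show that $A_1,\dots,A_m$ is a schedule.

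Clearly $A_s$ has at most one notch from each hand. If its total depth is $\Delta$, then
$$2W>|Z(p_{a_s})|=W+(d_s+2)g+(3r-\Delta)g=2W+(d_s-1-\Delta)g .$$
Hence $\Delta\ge d_s$, which proves (S1).

We next claim that $p_{b_s}$ selects no notch. Let $X=X_{b_s}$. This set has fewer than $2W$ vertices and contains an escapement link from the middle third of reset block $s$. By Observation 2, every escapement link outside this block has a vertex not in $X$. Every link inside the block is backward. So in $D_0-X$ we can walk from $c_j$ to $c_{j-1}$ for each escapement index $j$, and thus from $\omega$ to $\alpha$.

By Lemma 5(2), there is then no walk from $\alpha$ to $\omega$ in $D_0-X$. In a hand, every notch can be crossed towards $\omega$ along its forward arc. A plain link can be crossed unless it is contained in $X$. So $X$ contains a whole plain link of every hand.

These plain links and the selected escapement link account for
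$$3rg+W+2g=2W-g$$
vertices of $X$. A notch selected by $p_{b_s}$ would also lie in $X$, and it would add at least $g$ vertices. This contradicts $|X|<2W$ and proves the claim.

Finally, let $s<s'$, and suppose that a hand has a notch in both $A_s$ and $A_{s'}$. Its link index is even in $p_{a_s}$, odd in $p_{b_s}$ by the claim, and even in $p_{a_{s'}}$. Since $a_s<b_s<a_{s'}$ and the index never decreases, the second notch comes strictly after the first. This proves (S2). ∎

*Proof of Theorem 1.* Given $(G,q)$, build the instance $\mathcal I$ of Section 3.1, and let $D=D(\mathcal I,3)$. This takes polynomial time, and $k=36q+16$.

If $G$ has a dominating set of size at most $q$, then $\mathrm{dtw}^+(D)\le k$ by Lemmas 2 and 7. Otherwise $\mathrm{dtw}^-(D)>k$ by Lemmas 2 and 8. By Observation 1, the instances $(G,q)$ and $(D,k)$ are equivalent. Since $k$ is linear in $q$, both lower bounds follow from Proposition 1. Lemma 6 gives the bounds on pathwidth and degree. ∎

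## 4 Parameterized Inapproximability

To prove Theorem 2, we let the scale $g$ grow with the parameter.

*Proof of Theorem 2.* Given $(G,q)$, build $\mathcal I$ as in Section 3.1, with $r=2q$ hands. Let $g\ge4$ be the least integer with $h(g)>12r+12$, and let $D=D(\mathcal I,g)$. Both $g$ and $k=(6r+5)g+1$ are computable functions of $q$. By Lemma 6, this is a parameterized reduction.

Since $g\le k\le(6r+6)g$ and $h$ is nondecreasing,
$$\frac{k}{h(k)}\le\frac{(6r+6)g}{h(g)}<\frac g2\le g-2 .$$
If $(G,q)$ is a yes-instance, then $\mathrm{dtw}^+(D)\le k$ by Lemmas 2 and 7. Otherwise, Lemmas 2 and 8 give
$$\mathrm{dtw}^-(D)\ge k+g-2>k+k/h(k).$$
Observation 1 completes the proof. ∎

## 5 Undefinability

A *$b$-boundaried digraph* has $b$ distinguished vertices, labelled $1,\dots,b$. For two such digraphs, $F\oplus F'$ is their disjoint union with equally labelled vertices identified. We use Courcelle's recognizability theorem in the following form.

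**Proposition 2** ([10]). *For every $\mathrm{CMSO}_2$ sentence $\varphi$ and every $b$, the $b$-boundaried digraphs can be partitioned into finitely many classes with the following property. If $F_1$ and $F_2$ are in the same class, then for every $b$-boundaried $F'$, the digraph $F_1\oplus F'$ satisfies $\varphi$ if and only if $F_2\oplus F'$ does.*

*Proof of Theorem 3.* Let $\mathcal I_{a,m}$ consist of one hand with $a$ deep notches and $m$ demands of value 2. It has a schedule if and only if $a\ge m$. With $r=1$ and $g=3$, we have $W=18$ and $k=34$. By Lemmas 7 and 8 and Observation 1, the digraph $D(\mathcal I_{a,m},3)$ has directed treewidth at most 34 if and only if $a\ge m$.

This digraph equals $F_a\oplus F'_m$, where $F_a$ is the expanded hand and $F'_m$ is the expanded escapement. The boundary consists of the 144 copies of $\alpha$ and $\omega$.

Suppose a sentence $\varphi$ defines the property. By Proposition 2, there are $a<a'$ with $F_a$ and $F_{a'}$ in the same class. But $F_{a'}\oplus F'_{a'}$ satisfies $\varphi$ and $F_a\oplus F'_{a'}$ does not, a contradiction. ∎

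## 6 Conclusion

Unless FPT = W[2], directed treewidth cannot be computed exactly in FPT time. Our proofs leave two questions open.

- Is there a fixed $\epsilon>0$ for which no FPT $(1+\epsilon)$-approximation exists? Theorem 2 only excludes ratios that tend to 1, while [8] achieves asymptotic ratio 3. The Parameterized Inapproximability Hypothesis of [18] is a natural starting point. However, our escapement already fails once a decomposition can afford one extra link of a hand.
- For the original definition of [14], can $\mathrm{dtw}(D)\le k$ be decided in polynomial time for every fixed $k$? By Theorem 1, the exponent of such an algorithm cannot be $o(k)$ under the ETH.
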